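# 2-Calabi–Yau tilted algebras that are not Jacobian, in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every field of characteristic different from 2, in particular over $\mathbb C$, we construct a 2-Calabi–Yau tilted algebra that is not the Jacobian algebra of any quiver with potential, or even with hyperpotential. This answers a question of Amiot in characteristic zero. In odd characteristic it strengthens a theorem of Ladkani.

## 1. Introduction

Let $k$ be a field and $D=\operatorname{Hom}_k(-,k)$. As in [Am2, §2], a Hom-finite triangulated category is *2-Calabi–Yau* (2-CY) if there is a bifunctorial isomorphism $\operatorname{Hom}(Y,X)\cong D\operatorname{Hom}(X,Y[2])$. A basic object $T$ of such a category is *cluster-tilting* if $\operatorname{add}T=\{X:\operatorname{Hom}(X,T[1])=0\}$. The algebra $\operatorname{End}(T)$ is then called *2-CY-tilted*.

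Let $Q$ be a finite quiver and $F=\widehat{kQ}$ its completed path algebra. Paths are composed from left to right. A *family of relations* $\rho$ assigns to each arrow $\alpha:i\to j$ an element $\rho_\alpha\in e_jFe_i$. Let $I$ be the closed ideal generated by the $\rho_\alpha$, and put
$$\Lambda(\rho)=F/I,\qquad q(\rho)=\sum_\alpha[\alpha,\rho_\alpha].$$
Ladkani [La] calls $\rho$ a *hyperpotential* if $q(\rho)=0$, and calls $\Lambda(\rho)$ its *Jacobian algebra*. The cyclic derivatives of a potential form a hyperpotential. In characteristic zero every hyperpotential arises in this way.

### Previous results

Amiot proved that finite-dimensional Jacobian algebras of potentials are 2-CY-tilted [Am1]. She asked whether the converse holds [Am2, Question 2.20(1)].

Ladkani [La] showed that it fails over every field of positive characteristic. His counterexamples are Jacobian algebras of hyperpotentials. He proved that all finite-dimensional algebras of this kind are 2-CY-tilted, and proposed hyperpotentials as the remedy.

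In characteristic zero the known results are positive. They cover cluster-tilted algebras and the algebras attached to Coxeter words [BIRS], and monomial algebras [GE]. The most general one is due to Keller and Liu [KL], building on Van den Bergh [VdB]; Tomonaga [To] removed a pseudocompactness assumption from it. It says the following.

> **(KLT)** Let $k$ be algebraically closed of characteristic zero. Let $\mathcal C$ be a Hom-finite, idempotent complete triangulated category with a cluster-tilting object $T$. Suppose that $\mathcal C$ has a dg enhancement carrying a right 2-Calabi–Yau structure. Then $\mathcal C$ is equivalent to the cluster category $\mathcal C_{Q,W}$ of a Jacobi-finite quiver with potential, with $T$ corresponding to the canonical object. In particular $\operatorname{End}(T)$ is Jacobian.

To my knowledge, no split 2-CY-tilted algebra was known, in any characteristic, that is not the Jacobian algebra of a hyperpotential.

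### New results

**Theorem A.** *Let $\operatorname{char}k\ne2$. There is a Hom-finite, Krull–Schmidt, algebraic 2-CY triangulated $k$-category $\mathcal C$ with cluster-tilting objects $T$ and $T'$ such that:*

1. *$\operatorname{End}(T)$ is the Jacobian algebra of a hyperpotential;*
2. *$\operatorname{End}(T')$ is a split basic algebra that is not isomorphic to the Jacobian algebra of any hyperpotential, and hence not to that of any potential.*

*The algebra $\operatorname{End}(T')$ has 16 simple modules, or 20 if $\operatorname{char}k=5$.*

Together with [La] in characteristic 2, this answers Amiot's question negatively over every field. The object $T'$ is an Iyama–Yoshino mutation of $T$ at several summands, so such mutations do not preserve the class of Jacobian algebras.

The category comes from the following extension of Ladkani's existence theorem, which is the case $q(\rho)=0$.

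**Theorem B.** *Let $k$ be any field and $\rho$ a family of relations without constant terms. If $\Lambda(\rho)$ is finite-dimensional and $q(\rho)\in I^3$, then $\Lambda(\rho)$ is 2-CY-tilted.*

The categorical form of the question, known as Amiot's conjecture, also fails as originally stated. Thus the hypothesis on the enhancement in (KLT) cannot be weakened to "algebraic and 2-CY".

**Corollary C.** *If $k$ is algebraically closed of characteristic zero, no dg enhancement of $\mathcal C$ has a right 2-Calabi–Yau structure, and $\mathcal C$ is not triangle equivalent to any $\mathcal C_{Q,W}$.*

*Proof.* The first claim follows from Theorem A(2) and (KLT). Every $\mathcal C_{Q,W}$ has such an enhancement by [KL, Theorem B], which gives the second. ∎

We use the definition of 2-CY under which Amiot posed her question. We do not claim that the isomorphism between the Serre functor and $[2]$ is an isomorphism of triangle functors. We also leave open the question for hyperpotentials in characteristic 2.

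### Method

Section 2 proves Theorem B, adapting arguments of Amiot [Am1] and of Keller and Van den Bergh [Ke]. Twisted Ginzburg algebras are studied in general in [To]. Our point is that the condition $q(\rho)\in I^3$ makes the twist act trivially on the cluster category.

Section 3 shows that, after adding a vertex and mutating, the endomorphism algebra retains information about the generators $\rho_\alpha$, and not only about the ideal $I$. Sections 4 and 5 construct a Jacobian ideal with suitably non-closed generators.

The construction was suggested by the almost closed 1-forms of Pandharipande and Thomas [PT], and by the failure of the Poincaré lemma for singularities that are not quasi-homogeneous [Sa].

**Conventions.** Modules are right modules. The letter $\mathfrak m$ denotes the arrow ideal of a completed path algebra, or the maximal ideal of a power series ring. In completed algebras, ideals and products of subspaces are understood to be closed. Continuous linear maps between these spaces have closed images.

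## 2. Proof of Theorem B

Let $\rho$ be as in Theorem B. Put $\Lambda=F/I$ and $l=F/\mathfrak m$.

Add to $Q$ an arrow $\alpha^*:j\to i$ of degree $-1$ for each $\alpha:i\to j$, and a loop $t_i$ of degree $-2$ at each vertex. Let $\Gamma$ be the resulting graded path algebra, completed in each degree. Let $\mathfrak n$ be its arrow ideal and $t=\sum t_i$.

Set $d\alpha=0$ and $d\alpha^*=\rho_\alpha$, so that $d\Gamma^{-1}=I$. Choose $q^*\in I^2\Gamma^{-1}\cap\bigoplus e_i\Gamma e_i$ with $dq^*=q(\rho)$, and set
$$dt=\sum_\alpha[\alpha,\alpha^*]-q^*,\qquad dt_i=e_i(dt)e_i .$$
Then $\Gamma$ is a dg algebra with $H^0\Gamma=\Lambda$ and $d\mathfrak n\subset\mathfrak n$. For a hyperpotential and $q^*=0$ it is the Ginzburg algebra.

Let $\mathfrak J=\ker(\Gamma\to\Lambda)$. Then $q^*\in\mathfrak J^3\subset\mathfrak n^3$.

**Lemma 2.1.** *Put $\mathfrak K^0=I^2$, $\mathfrak K^{-1}=I\Gamma^{-1}+d\Gamma^{-2}$, and $\mathfrak K^p=\Gamma^p$ for $p\le-2$. Then $\mathfrak K$ is a dg ideal containing $\mathfrak J^2$, and $H^p\mathfrak K=0$ for $p\ge-1$.*

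*Proof.* For $\gamma,\gamma'\in\Gamma^{-1}$ we have $d(\gamma\gamma')=(d\gamma)\gamma'-\gamma\,d\gamma'$. Hence $\Gamma^{-1}I\subset\mathfrak K^{-1}$, which gives the first claim. The same formula gives $I\cdot Z^{-1}\subset d\Gamma^{-2}$, where $Z^{-1}$ is the space of cocycles of degree $-1$.

We have $H^0\mathfrak K=0$ because $d(I\Gamma^{-1})=I^2$.

Since $\mathfrak m=\bigoplus\alpha F$ is finitely generated projective and $F/I$ has finite length, $I$ is a finitely generated projective right $F$-module. So the kernel of $1\otimes d:I\otimes_F\Gamma^{-1}\to I\otimes_FF=I$ is $I\otimes_FZ^{-1}$. Thus every cocycle in $I\Gamma^{-1}$ lies in $I\cdot Z^{-1}$, and $H^{-1}\mathfrak K=0$. ∎

Let $\mathcal T=\operatorname{per}\Gamma$, taken in the ordinary derived category of $\Gamma$. Let $\mathcal D$ be the category of dg modules with finite-dimensional total cohomology. It is the thick subcategory generated by $l$.

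Call a dg module *cellular* if, as a graded module, it is a finite sum of shifts of the $e_i\Gamma$. Filtering by the degrees of the generators shows that cellular modules are perfect and K-projective. Since $\mathfrak n$ is cellular, $\mathcal D\subset\mathcal T$.

The top cohomology of a perfect module is finitely generated over $\Lambda$. By induction, $\tau_{>p}X\in\mathcal D$ and $\tau_{\le p}X\in\mathcal T$ for all $X\in\mathcal T$ and all $p$. In particular $\mathcal T$ is Hom-finite and Krull–Schmidt. The same statements hold for left modules.

**Lemma 2.2.** *There is a dg automorphism $\nu$ of $\Gamma$, fixing the $e_i$ and congruent to the identity modulo $\mathfrak K$, with the following property. Write $\nu$ also for the autoequivalence of $\mathcal T$ given by induction along $\nu$. For $Y\in\mathcal T$ and a finite-dimensional dg module $M$ killed by a power of $\mathfrak n$, there is an isomorphism*
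$$\operatorname{Hom}(M,Y[3])\cong D\operatorname{Hom}(\nu Y,M),$$
*natural in $Y$ and with respect to chain maps in $M$. If $q^*=0$, then $\nu=\mathrm{id}$.*

*Proof.* Let $V$ be the span of the arrows of $\Gamma$. The sequence
$$0\to\Gamma\hat\otimes_lV\hat\otimes_l\Gamma\to\Gamma\hat\otimes_l\Gamma\to\Gamma\to0,\qquad v\mapsto v\otimes1-1\otimes v,\tag{2.1}$$
is exact and splits on either side. Give its first term the induced differential, and let $\mathbf P$ be the cone of its first map. Put
$$\Theta=\operatorname{Hom}_{\text{bimod}}(\mathbf P,\Gamma\hat\otimes_k\Gamma)[3],$$
using continuous maps. As a complete graded bimodule, $\Theta$ is free on dual generators $t_i^\vee,\ (\alpha^*)^\vee,\ \alpha^\vee,\ e_i^\vee$ of degrees $0,-1,-2,-3$.

The cocycle $\star=\sum t_i^\vee$ generates a dg subbimodule $B\cong\Gamma\hat\otimes_l\Gamma$. Thus $\Theta$ is the cone of a map of dg bimodules $\psi:\Theta'\to B$, where $\Theta'$ is free on shifts of the remaining generators.

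The $B$-component of $d(e_i^\vee)$ is $\pm(t_i\star-\star t_i)$. For $v=\alpha$ or $\alpha^*$, the $B$-component of $d(v^\vee)$ is the double derivative of $dt$ with respect to $v$. This derivative sends a path to the sum of the terms $u'\star u$, with Koszul signs, over its factorizations $uvu'$. We can therefore index the generators of $\Theta'$ by the arrows $v$ of $\Gamma$, and choose their signs, so that
$$\psi(g_v)=v\star-\star v+\epsilon_v .$$
Here $\epsilon_{t_i}=0$, and every other $\epsilon_v$ is, up to sign, a double derivative of $q^*$.

Since $q^*\in\mathfrak n^3$, each $\epsilon_v$ has path length at least 2. Since $q^*\in\mathfrak J^3$, the Leibniz rule shows that the multiplication map $B\to\Gamma$ sends $\epsilon_v$ into $\mathfrak J^2\subset\mathfrak K$.

Filter by path length, giving $g_v$ length 1. The leading part of $\psi$ is the first map of (2.1). By completeness, $\psi$ is injective and
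$$B=\operatorname{im}\psi\oplus\Gamma\star=\operatorname{im}\psi\oplus\star\Gamma .$$
So $U=\operatorname{coker}\psi$ is free on the cocycle $\star$ on each side. The rule $u\star=\star\nu(u)$ defines a dg automorphism $\nu$ fixing the $e_i$, and $\nu Y=Y\otimes_\Gamma U$. The multiplication $B\to\Gamma/\mathfrak K$ kills $\operatorname{im}\psi$, so $\nu\equiv\mathrm{id}$ modulo $\mathfrak K$.

Finally, $M\otimes_\Gamma\mathbf P$ is a cellular resolution of $M$. For K-projective $Y\in\mathcal T$ we have natural maps
$$\operatorname{Hom}^\bullet_\Gamma(M\otimes_\Gamma\mathbf P,Y)[3]\cong Y\otimes_\Gamma\Theta\otimes_\Gamma DM\longrightarrow Y\otimes_\Gamma U\otimes_\Gamma DM\simeq D\operatorname{Hom}^\bullet_\Gamma(\nu Y,M).$$
The middle map is a quasi-isomorphism, because $0\to\Theta'\to B\to U\to0$ splits as a sequence of graded right modules. Take $H^0$. ∎

Let $\mathcal F\subset\mathcal T$ be the full subcategory of cones of morphisms in $\operatorname{add}\Gamma$. Let $\mathcal C(\Gamma)=\mathcal T/\mathcal D$, an algebraic triangulated category. The next proposition implies Theorem B.

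**Proposition 2.3.** *The functor $\mathcal F\to\mathcal C(\Gamma)$ is an equivalence of $k$-categories. The category $\mathcal C(\Gamma)$ is Hom-finite, Krull–Schmidt and 2-CY. The object $\Gamma$ is cluster-tilting, with endomorphism algebra $\Lambda$.*

*Proof.* Write $\mathcal C=\mathcal C(\Gamma)$. Unadorned Hom spaces are taken in $\mathcal T$.

*Full faithfulness.* Represent $X\in\mathcal F$ by a mapping cone, and put $X_n=X\mathfrak n^n$ and $M_n=X/X_n\in\mathcal D$. Each $X_n$ is cellular. So a morphism $X_n\to l[i]$ is represented by a chain map, which vanishes on $X_{n+1}$. Hence the cohomological functor $\varinjlim\operatorname{Hom}(X_n,-)$ vanishes on $\mathcal D$. Taking the colimit over all maps $Y\to Y'$ with cone in $\mathcal D$ gives
$$\varinjlim_n\operatorname{Hom}(X_n,Y)=\varinjlim_n\operatorname{Hom}_{\mathcal C}(X_n,Y)=\operatorname{Hom}_{\mathcal C}(X,Y).\tag{2.2}$$
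The module $M_n$ lies in degrees $\le0$. For $Y\in\mathcal F$, Lemma 2.2 therefore gives $\operatorname{Hom}(M_n,Y[i])=0$ for $i\le1$. Thus $\operatorname{Hom}(X,Y)=\operatorname{Hom}_{\mathcal C}(X,Y)$.

*A description of $\mathcal F$.* An object $Z\in\mathcal T$ lies in $\mathcal F$ if and only if $H^{>0}Z=0$ and $\operatorname{Hom}(Z,l[j])=0$ for $j\ge2$. Necessity is clear.

For sufficiency, choose $P_0\to Z$ surjective on $H^0$, with $P_0\in\operatorname{add}\Gamma$, and let $Z_1$ be its cocone. Choose $P_1\to Z_1$, with $P_1\in\operatorname{add}\Gamma$, inducing a projective cover on $H^0$. The cone of this last map has no nonzero morphism to any shift of $l$, so it is zero.

In particular $\mathcal F$ is closed under direct summands.

*Density.* Let $Y\in\mathcal T$. Consider the dg ideal $\mathfrak a=\tau_{\le-n}\Gamma$ and put $Y'=\mathbf R\!\operatorname{Hom}_\Gamma(\mathfrak a,Y)$. The cocone of $Y\to Y'$ is $\mathbf R\!\operatorname{Hom}_\Gamma(\Gamma/\mathfrak a,Y)$, which lies in $\mathcal D$ by Lemma 2.2.

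Since $\mathfrak a$ is perfect as a left module, $l\otimes^{\mathbf L}_\Gamma\mathfrak a$ lies in $\mathcal D$. Its cohomology is in degrees $\le-n$. For large $n$, Lemma 2.2 gives
$$\operatorname{Hom}(l,Y'[i])=\operatorname{Hom}(l\otimes^{\mathbf L}_\Gamma\mathfrak a,Y[i])=0\qquad(i\le1).$$
The same vanishing holds for $Z=\tau_{\le0}Y'$, because $\operatorname{Hom}(l,(\tau_{>0}Y')[i-1])=0$ for $i\le1$. By Lemma 2.2 and $\nu l\cong l$, we get $\operatorname{Hom}(Z,l[j])=0$ for $j\ge2$. So $Z\in\mathcal F$, and $Z\cong Y$ in $\mathcal C$.

*Duality.* For $X,Y\in\mathcal F$ we have $\operatorname{Hom}(X,Y[i])=0$ for $i\ge2$. Hence
$$\operatorname{Hom}(X_n,Y[2])\cong\operatorname{Hom}(M_n,Y[3])\cong D\operatorname{Hom}(\nu Y,M_n).$$
Now $X=\varprojlim M_n$ in each degree, and inverse limits of finite-dimensional spaces are exact. So (2.2) gives
$$D\operatorname{Hom}_{\mathcal C}(X,Y[2])\cong\operatorname{Hom}(\nu Y,X).$$
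This is natural in both variables, since chain maps preserve the $\mathfrak n$-adic filtrations.

It remains to show that $\nu\cong\mathrm{id}$ on $\mathcal F$. Put $A=\Gamma/\mathfrak K$. By Lemma 2.1, $Y\otimes_\Gamma\mathfrak K$ has cohomology in degrees $\le-2$. So there are no nonzero morphisms in the derived category from $X$ to it or to its shift by $[1]$. Therefore $-\otimes_\Gamma A:\mathcal F\to\operatorname{per}A$ is fully faithful. Since $\nu\equiv\mathrm{id}$ modulo $\mathfrak K$, there is a natural isomorphism $\nu Y\otimes_\Gamma A\cong Y\otimes_\Gamma A$. It lifts to a natural isomorphism $\nu Y\cong Y$. Thus $\mathcal C$ is 2-CY.

*Cluster-tilting.* Both $\Gamma$ and $\Gamma[1]$ lie in $\mathcal F$. So $\operatorname{End}_{\mathcal C}(\Gamma)=\Lambda$ and $\operatorname{Hom}_{\mathcal C}(\Gamma,\Gamma[1])=0$. Every $X$ lies in a triangle $P_1\to P_0\to X\to P_1[1]$ with $P_0,P_1\in\operatorname{add}\Gamma$. If $\operatorname{Hom}_{\mathcal C}(X,\Gamma[1])=0$, then $X$ is a summand of $P_0$. ∎

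## 3. A mutation and an obstruction

From now on $\operatorname{char}k\ne2$.

Let $O=k[[x,y]]$. Let $\Omega^\bullet$ be its continuous de Rham complex, with differential written $\delta$, and let $\Omega^1_{\rm cl}$ be the space of closed 1-forms. For an $\mathfrak m$-primary ideal $\mathfrak c\subset O$, let $\mathfrak c\,\delta\mathfrak c$ be the $O$-module spanned by the forms $c\,\delta c'$ with $c,c'\in\mathfrak c$. By the Leibniz rule it contains $\mathfrak c^2\Omega^1$.

Keep the notation of Section 2. A *test representation modulo $\mathfrak c$* is a continuous homomorphism $\pi:F\to M_r(O)$ such that the $\pi(e_i)$ are constant matrices and $\pi(I)\subset M_r(\mathfrak c)$.

Form $Q^+$ by adding a vertex $\infty$ and one arrow $a_i:\infty\to i$ for each vertex $i$ of $Q$. Put $\rho_{a_i}=0$ and keep the same $q^*$. The hypotheses of Theorem B still hold. We obtain a dg algebra $\Gamma^+$ and a 2-CY category $\mathcal C(\Gamma^+)$.

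Put $P_i=e_i\Gamma^+$. For $i\ne\infty$, let $f_i:P_i\to R_i$ be a minimal left $\operatorname{add}P_\infty$-approximation, with cone $Z_i$. Write $f:P\to R$ and $Z$ for the direct sums over $i\neq\infty$, and set
$$T'=P_\infty\oplus Z,\qquad\Lambda'=\operatorname{End}_{\mathcal C(\Gamma^+)}(T').$$
By [IY, Theorem 5.1], replacing a summand of a cluster-tilting object by the cone of its minimal left approximation by the complementary summand gives a cluster-tilting object. So $T'$ is cluster-tilting.

**Proposition 3.1.** *The algebra $\Lambda'$ is split basic, with $|Q_0|+1$ simple modules.*

*Suppose that $\Lambda$ is connected and not hereditary, and that $\Lambda'$ is the Jacobian algebra of a hyperpotential. Then there is $\zeta\in\bigoplus e_iFe_i$, whose image in $\Lambda$ is a central unit, such that*
$$\sum_{\alpha\in Q_1}\operatorname{tr}\big(\pi(\rho_\alpha\zeta)\,\delta\pi(\alpha)\big)\in\Omega^1_{\rm cl}+\mathfrak c\,\delta\mathfrak c$$
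*for every test representation $\pi$ modulo $\mathfrak c$.*

*Proof.* **Step 1: a map to $\Gamma$.** Let $E$ be the dg endomorphism algebra of the cellular module $T'[-1]$. By Proposition 2.3, $H^0E=\Lambda'$. Induction along $\Gamma^+\to\Gamma^+/(e_\infty)=\Gamma$ sends $T'[-1]$ to $\Gamma$. It gives a dg homomorphism $p:E\to\Gamma$. We claim:

- **(a)** $H^0p$ induces an isomorphism $\Lambda'/(e_\infty)\cong\Lambda$, where $e_\infty$ now denotes the projection onto $P_\infty$;
- **(b)** $H^{-1}p=0$.

We have $\operatorname{Hom}(R,P[1])=\operatorname{Hom}(R,P)=0$. So an endomorphism of $Z$ induces a unique endomorphism of $P[1]$, and this is its image under $H^0p$. Every endomorphism of $P[1]$ arises in this way, because $f$ is an approximation. The induced map is zero exactly when the endomorphism factors through $R\to Z$. This proves (a).

By minimality, $Z$ has no summand $P_\infty$. Also $\operatorname{End}(P_\infty)=k$. With (a), this proves the first assertion of the proposition.

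For (b), pass to the dg quotient $\Gamma^\flat$ of $\Gamma^+$ by the $a_i^*$ and $t_\infty$. Put $e=1-e_\infty$ and $a=\sum a_i$. Then
$$e\Gamma^\flat e=\Gamma,\qquad e\Gamma^\flat e_\infty=0,\qquad e_\infty\Gamma^\flat e_\infty=k,$$
and left multiplication by $a$ is an isomorphism of complexes $\Gamma\to e_\infty\Gamma^\flat e$.

Take a cocycle of degree $-1$ in the endomorphism complex of $Z[-1]$. Over $\Gamma^\flat$ it has only two possibly nonzero components. One is its image $\gamma:P\to P$ under $p$. The other is a map $h:P\to R$ of degree $-2$. The cocycle condition gives $f\gamma=\pm dh$. The map $a:P\to P_\infty$ factors through $f$ up to homotopy, so $a\gamma$ is a coboundary. Hence $\gamma$ is a coboundary. This proves (b).

**Step 2: a map from a Ginzburg algebra.** Suppose $\Lambda'\cong\Lambda(\rho')$ for a hyperpotential $\rho'$ on a quiver $Q'$. Delete any vertices whose idempotents vanish in $\Lambda(\rho')$; the restriction of a hyperpotential to a full subquiver is a hyperpotential. After conjugating, the vertex idempotents correspond to the indecomposable summands of $T'$.

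Lift each arrow $\beta$ of $Q'$ to an element $\tilde\beta\in Z^0E$, respecting the idempotents. The entries of $f$ lie in the arrow ideal of $\Gamma^+$, and hence so do the entries of all coboundaries in $E$. All sufficiently long products of the $\tilde\beta$ are coboundaries. So the lifts define a continuous homomorphism $\widehat{kQ'}\to Z^0E$.

This homomorphism sends $\rho'_\beta$ to a coboundary $d\tilde\beta^*$. Since $q(\rho')=0$, the element $\sum[\tilde\beta,\tilde\beta^*]$ is a cocycle. By (b), its image under $p$ equals $d\tau$ for some $\tau\in\bigoplus e_i\Gamma^{-2}e_i$.

Let $\rho''$ be the restriction of $\rho'$ to the vertices other than $\infty$. Let $\Gamma''$ be its Ginzburg algebra, with loops $t''_i$. The assignments
$$\beta\mapsto p(\tilde\beta),\qquad\beta^*\mapsto p(\tilde\beta^*),\qquad t''_i\mapsto e_i\tau e_i$$
define a continuous dg homomorphism $\Psi:\Gamma''\to\Gamma$. By (a), it is an isomorphism on $H^0$.

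**Step 3: the element $\zeta$.** Write $\tau=\sum_\mu u_\mu t\,v_\mu+\tau'$ as a convergent sum. Here $\tau'\in\Gamma^{-1}\Gamma^{-1}$, and for each $\mu$ there is a vertex $i$ with $u_\mu\in Fe_i$ and $v_\mu\in e_iF$. Put $\zeta=\sum v_\mu u_\mu$ and $\mathcal N=I\Gamma^{-1}+\Gamma^{-1}I$. Then $q^*,d\tau'\in\mathcal N$, and
$$\sum_\beta[\Psi\beta,\Psi\beta^*]\equiv\sum_\mu u_\mu(dt)v_\mu\pmod{\mathcal N}.\tag{3.1}$$

For an arrow $\alpha$ of $Q$, let $\partial_\alpha:\Gamma^{-1}\to\Lambda$ send a path $u\alpha^*v$ to $vu$, and send the paths not containing $\alpha^*$ to zero. This map kills $\mathcal N$ and $[F,\Gamma^{-1}]$. Applying it to (3.1) gives
$$0=\partial_\alpha\big((dt)\zeta\big)=\zeta\alpha-\alpha\zeta .$$
So $\zeta$ is central in $\Lambda$.

The constant term of $\zeta$ is $\sum c_ie_i$, where $c_i$ is the coefficient of $t_i$ in $\tau$. By the resolution (2.1), the space $\operatorname{Ext}^3_\Gamma(l,l)$ has a basis dual to the $t_i$, and likewise for $\Gamma''$. In these bases, restriction along $\Psi$ is the diagonal matrix $(c_i)$.

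Since $\Lambda$ is not hereditary, there is a nonzero $\xi\in\operatorname{Ext}^2_\Lambda(l,l)$. The $\Lambda$-modules form the heart of the standard t-structure over $\Gamma''$. So $\xi$ remains nonzero over $\Gamma''$, and $\operatorname{Ext}^1_\Lambda(l,l)=\operatorname{Ext}^1_{\Gamma''}(l,l)$. By Lemma 2.2 for $\Gamma''$, the class $\xi$ has a nonzero product in $\operatorname{Ext}^3_{\Gamma''}(l,l)$ with some class in $\operatorname{Ext}^1$. Both factors come from $\Lambda$, so the product comes from $\Gamma$. Thus some $c_i$ is nonzero.

The centre of the connected algebra $\Lambda$ is local, so $\zeta$ is a unit.

**Step 4: traces.** We suppress $\pi$ from the notation. Define a continuous linear map
$$\lambda:\Gamma^{-1}\to\Omega^1/\mathfrak c\,\delta\mathfrak c,\qquad\lambda(u\alpha^*v)=\operatorname{tr}(\delta u\cdot\rho_\alpha v).$$
It kills $\mathcal N$. By the Leibniz rule,
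$$\lambda([b,\gamma])=\operatorname{tr}(\delta b\cdot d\gamma)\qquad(b\in F,\ \gamma\in\Gamma^{-1}).$$
In particular $\lambda(u(dt)v)=\lambda((dt)vu)$, since $(dt)v$ is a cocycle. Applying $\lambda$ to (3.1) gives
$$\sum_\beta\operatorname{tr}\big(\delta(\Psi\beta)\,\Psi\rho''_\beta\big)\equiv\lambda\big((dt)\zeta\big)\equiv\sum_\alpha\operatorname{tr}(\delta\alpha\cdot\rho_\alpha\zeta)\pmod{\mathfrak c\,\delta\mathfrak c}.$$

It remains to see that the form on the left is closed. The equation $q(\rho'')=0$ says that $\sum\beta\rho''_\beta$ is invariant under rotation of cycles. It is therefore a convergent linear combination of sums over rotation orbits.

Consider the orbit of the $j$-th power of a primitive cycle, and let $C$ be the matrix of that primitive cycle. The orbit contributes $\operatorname{tr}(C^{j-1}\delta C)$. The differential of this form is $\sum_{r+s=j-2}\operatorname{tr}(C^r\delta C\wedge C^s\delta C)$. By graded cyclicity of the trace, this sum equals its own negative, so it is zero. ∎

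## 4. A 1-form on the plane

Put $m=2$ if $\operatorname{char}k=5$, and $m=1$ otherwise. Then $2$, $m$ and $2m+3$ are nonzero in $k$. Put $n=2m+2$ and $N=4m+11$.

**Lemma 4.1.** *There are pairwise distinct series $f_i=y-p_i(x)$ for $1\le i\le N$, with $p_i\in xk[[x]]$, and a form $\eta\in\Omega^1$ with the following properties. For the $\mathfrak m$-primary ideal*
$$\mathfrak c=(f_1\cdots f_n,\ f_{n+1}\cdots f_N)$$
*we have:*

1. *$\eta\in\mathfrak m\mathfrak c\,\Omega^1$ and $\delta\eta\in\mathfrak c^2\Omega^2$;*
2. *$z\eta\notin\Omega^1_{\rm cl}+\mathfrak c\,\delta\mathfrak c$ for every unit $z\in O$.*

*Proof.* Use the coordinates $X=x-y$ and $Y=y$. Put $\omega=\delta X\wedge\delta Y$ and
$$s=XY,\quad u=X^4,\quad v=Y^4,\quad\phi=s-u-v,$$
$$G=s^m\phi,\qquad H=(X-Y)^{2m+9},\qquad\mathfrak c=(G,H).$$

The curve $\phi=0$ has two smooth branches, tangent to the axes. So, up to units, $G$ and $H$ are coprime products of $n$ and $N-n$ series of the form $y-p(x)$. Add sufficiently high powers of $x$ to these factors to make them pairwise distinct. By Nakayama's lemma this does not change $\mathfrak c$. Thus $\mathfrak c$ has the required form. We compute with the original generators $G$ and $H$.

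Put $g_1=m\phi+s-4u$ and $g_2=m\phi+s-4v$. Then $G_X=s^{m-1}Yg_1$ and $G_Y=s^{m-1}Xg_2$. Hence
$$\delta\big(G^2(A\,\delta Y-B\,\delta X)\big)=Gs^{m-1}L(A,B)\,\omega,\tag{4.1}$$
where
$$L(A,B)=2AYg_1+2BXg_2+(A_X+B_Y)s\phi .$$

Let $\eta_0=-G^2(v/X)\,\delta X$. It lies in $G\mathfrak m\,\Omega^1$, because $X$ divides $G$. Formula (4.1), with $A=0$ and $B=zv/X$, gives for every $z\in O$
$$\delta(z\eta_0)=Gs^{m-1}(zw+Yz_Yv\phi)\,\omega,\qquad w=v(2g_2+4\phi).\tag{4.2}$$

*Proof of (1).* Let $\mathfrak t=(Yg_1,Xg_2,s\phi)$. We have $4\phi-(s-4u)-(s-4v)=2s$, so $\phi,g_1,g_2$ span the same vector space as $s,u,v$. Since $s\phi,sg_1,sg_2\in\mathfrak t$, it follows that $s^2,su,sv\in\mathfrak t$. Also $uv=s^4\in\mathfrak t$. Then $vg_1\in\mathfrak t$ gives $mv^2\in\mathfrak t$. Hence $w\in\mathfrak t$.

Write $w=2A_0Yg_1+2B_0Xg_2+C_0s\phi$ and put
$$\eta=\eta_0-G^2(A_0\,\delta Y-B_0\,\delta X).$$
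Then $\eta\in G\mathfrak m\,\Omega^1$. By (4.1) and (4.2), $\delta\eta\in G^2\Omega^2$.

*Proof of (2).* Define a continuous linear form $\ell:O\to k$ by
$$\ell(s^2)=m(4m+10),\qquad\ell(su)=\ell(sv)=m(2m+3),$$
$$\ell(u^2)=\ell(v^2)=(m+1)(2m+3),$$
and $\ell=0$ on all other monomials in $X,Y$. It kills $\mathfrak m^9$. It also has the following property:

$(\dagger)$ If $M$ is a monomial other than $s,u,v$, then $\ell(Ms)=\ell(Mu)=\ell(Mv)=0$.

We claim that $\ell(L(A,B))=0$ for all $A,B\in O$. By the symmetry $X\leftrightarrow Y$, it suffices to treat
$$L(X^iY^j,0)=X^iY^{j+1}(2g_1+i\phi).$$
By $(\dagger)$, only two cases matter:
$$s(2g_1+\phi)=(2m+3)s^2-(2m+9)su-(2m+1)sv,$$
$$2vg_1=2\big((m+1)sv-(m+4)uv-mv^2\big).$$
Both are killed by $\ell$. On the other hand,
$$w=(2m+6)sv-(2m+4)uv-(2m+12)v^2,\qquad\ell(w)=-4(2m+3)^2\ne0 .$$

Suppose that $z\eta\in\Omega^1_{\rm cl}+\mathfrak c\,\delta\mathfrak c$. Every term of $\mathfrak c\,\delta\mathfrak c$ involving $H$ lies in $\mathfrak m^{4m+10}\Omega^1$. Also $2bG\,\delta G=\delta(bG^2)-G^2\delta b$ for $b\in O$. Therefore
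$$z\eta_0\in\Omega^1_{\rm cl}+G^2\Omega^1+\mathfrak m^{4m+10}\Omega^1 .$$
Apply $\delta$ and divide by $Gs^{m-1}$, which has order $4m$. For some $A,B\in O$ we obtain
$$zw+Yz_Yv\phi-L(A,B)\in\mathfrak m^9 .$$
Applying $\ell$ and using $(\dagger)$ gives $z(0)\,\ell(w)=0$. So $z$ is not a unit. ∎

Now write $\eta=A\,\delta x+B\,\delta y$ in the original coordinates. Let $\mathsf F=k\langle\!\langle x,y\rangle\!\rangle$, and let $J\subset\mathsf F$ be the preimage of $\mathfrak c$.

**Lemma 4.2.** *There are lifts $\tilde A,\tilde B\in\mathfrak mJ+J\mathfrak m$ of $A,B$ such that $[x,\tilde A]+[y,\tilde B]\in J^3$.*

*Proof.* Put $r=[x,y]$, and let $\mathfrak r\subset J$ be the ideal it generates. Put
$$\mathfrak s=[\mathsf F,\mathfrak r]=[x,\mathfrak r]+[y,\mathfrak r].$$
The second equality follows from $[ab,c]=[a,bc]+[b,ca]$.

Let $\iota$ be the anti-automorphism of $\mathsf F$ that reverses words. It induces the identity on $O$, and $\iota r=-r$. The space $(\mathfrak r^2+\mathfrak s)/(\mathfrak r^3+\mathfrak s)$ is topologically spanned by the elements $arbr$. On it $\iota$ acts as the identity, since
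$$\iota(arbr)=r\,\iota(b)\,r\,\iota(a)\equiv rbra\equiv arbr .$$

Choose $\iota$-invariant lifts $\tilde A,\tilde B$ and put $q_0=[x,\tilde A]+[y,\tilde B]$. Choose a lift $g\in J^2$ of $A_y-B_x\in\mathfrak c^2$ and put $q_1=\frac12(gr+r\,\iota g)\in J^3$.

By the Leibniz rule, $q_0\equiv gr\equiv q_1$ modulo $\mathfrak r^2+\mathfrak s$. But $\iota(q_0-q_1)=-(q_0-q_1)$. Since $2\ne0$, we conclude that $q_0-q_1\in\mathfrak r^3+\mathfrak s$. After changing $\tilde A$ and $\tilde B$ by elements of $\mathfrak r$, we therefore have $[x,\tilde A]+[y,\tilde B]\in J^3$.

Since $A,B\in\mathfrak m\mathfrak c$, the new lifts are congruent to $cr$ and $c'r$ modulo $\mathfrak mJ+J\mathfrak m$, for some scalars $c,c'$. As $J\subset\mathfrak m^2$, the cubic part of $[x,\tilde A]+[y,\tilde B]$ is $c[x,r]+c'[y,r]$, and it must vanish. So $c=c'=0$. ∎

## 5. The example

Put $K=O/\mathfrak c$.

### 5.1. Realizing $K$ as a corner

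The following quiver is familiar from $cA$ singularities; compare [CKV] and [BIKR].

**Lemma 5.1.** *There is a hyperpotential $\sigma$, without constant terms, on a quiver $Q^0$ with $N-1$ vertices, such that $\Lambda^0=\Lambda(\sigma)$ is finite-dimensional and connected. Moreover there is a vertex, with idempotent $e$, carrying loops $x,y$ that induce an isomorphism $K\cong e\Lambda^0e$.*

*Proof.* Take vertices $1,\dots,N-1$ and a loop $x_i$ at each vertex. For $2\le i\le N-1$ take arrows $a_i:i-1\to i$ and $b_i:i\to i-1$. Put $a_1=b_1=a_N=b_N=0$ and
$$\sigma_{a_i}=b_ix_{i-1}-x_ib_i,\qquad\sigma_{b_i}=x_{i-1}a_i-a_ix_i,$$
$$\sigma_{x_i}=a_{i+1}b_{i+1}-b_ia_i+(p_{i+1}-p_i)(x_i).$$
Apart from the last term, which commutes with $x_i$, these are the cyclic derivatives of $\sum(x_{i-1}a_ib_i-x_ib_ia_i)$. So $\sigma$ is a hyperpotential.

In its Jacobian algebra put
$$y_i=b_ia_i+p_i(x_i)=a_{i+1}b_{i+1}+p_{i+1}(x_i).$$
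The elements $\sum x_i$ and $\sum y_i$ are central. They make the Jacobian algebra an $O$-algebra, in which $a_ib_i=f_ie_{i-1}$ and $b_ia_i=f_ie_i$. As an $O$-module, it is generated by the paths using only $a$'s or only $b$'s, including the trivial paths.

We have $f_1e_1=0$ and $f_Ne_{N-1}=0$. Hence $f_1\cdots f_i\,e_i=b_i\cdots b_2\,f_1\,a_2\cdots a_i=0$, and similarly $f_{i+1}\cdots f_N\,e_i=0$. So the algebra is finite-dimensional, and its corner at $e=e_n$ is a quotient of $K$.

Define a representation by placing at the vertex $j$ the nonzero module
$$O/\big(f_1\cdots f_{\min(j,n)},\ f_{\max(j,n)+1}\cdots f_N\big).$$
Let $x_j$ act by $x$. Of the two arrows $a_i,b_i$, let the one pointing away from $n$ act by the canonical surjection, and the other by multiplication by $f_i$. All the relations hold. This shows that the corner is $K$ and that the algebra is connected.

Finally put $x=x_n$. Adjoin two loops $y,y'$ at $n$, and add to $\sigma$ the cyclic derivatives of $y'(y-b_na_n-p_n(x))$. The new relations are $y'=0$ and $y=y_n$, and the old ones change by multiples of $y'$. So the algebra is unchanged. ∎

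### 5.2. Doubling the vertex

Form a quiver $Q$ by replacing the vertex $n$ of $Q^0$ by two vertices, with idempotents $\varepsilon_1,\varepsilon_2$. Replace each arrow $\alpha$ of $Q^0$ by a matrix $j(\alpha)$ of arrows of $Q$, with rows indexed by sources and columns by targets:

- an arrow not incident to $n$ is kept;
- a non-loop ending at $n$ becomes a row of two arrows;
- a non-loop starting at $n$ becomes a column of two arrows;
- a loop at $n$ becomes $\begin{pmatrix}\alpha_{11}&\alpha_{12}\\0&\alpha_{22}\end{pmatrix}$.

Extend $j$ multiplicatively and continuously. For an arrow $\alpha_{rs}$ of $Q$, put $\sigma'_{\alpha_{rs}}=j(\sigma_\alpha)_{sr}$. The diagonal entries of $j(q(\sigma))=0$ show that $\sigma'$ is a hyperpotential.

Let $F=\widehat{kQ}$, let $I$ be the ideal generated by $\sigma'$, and let $\Lambda=F/I$. All entries of the matrices $j(\sigma_\alpha)$ vanish in $\Lambda$, except possibly $j(\sigma_\alpha)_{12}$ when $\alpha$ is a loop at $n$.

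**Lemma 5.2.** *The algebra $\Lambda$ is finite-dimensional, connected and not hereditary. The loops $x_{11},y_{11}$ induce an isomorphism $K\cong\varepsilon_1\Lambda\varepsilon_1$.*

*Proof.* Let $\mathfrak a\subset\Lambda$ be the ideal generated by $\varepsilon_2\Lambda\varepsilon_1$. It is generated by the entries $j(c)_{21}$, where $c$ runs over the cycles of $Q^0$ at $n$.

By Lemma 5.1, such a cycle $c$ is a series in $x,y$ plus a convergent sum of terms $u\sigma_\alpha v$. The series has an upper triangular matrix. In $\Lambda$, the entry $j(u\sigma_\alpha v)_{21}$ is either zero or equal to
$$j(u)_{21}\,j(\sigma_\alpha)_{12}\,j(v)_{21}\in\mathfrak a^2 .$$
So $\mathfrak a=\mathfrak a^2$. As $\mathfrak a$ lies in the arrow ideal, $\mathfrak a=0$.

It follows that $c\mapsto j(c)_{11}$ is a surjective algebra homomorphism $e\widehat{kQ^0}e\to\varepsilon_1\Lambda\varepsilon_1$ that kills the relations. Thus $\varepsilon_1\Lambda\varepsilon_1$ is a quotient of $K$.

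By construction, $\Lambda/(\varepsilon_1)\cong\Lambda^0\cong\Lambda/(\varepsilon_2)$. Hence $\varepsilon_1\Lambda\varepsilon_1=K$, and $\Lambda$ is connected.

Choose $a,b$ such that, in $\Lambda$, we have $\mathfrak m^a\subset(\varepsilon_1)$ and $(\varepsilon_1\mathfrak m\varepsilon_1)^b=0$. Then $\mathfrak m^{(a+1)(b+1)}=0$ in $\Lambda$, so $\Lambda$ is finite-dimensional. It is not hereditary, because its local corner $K$ has nonzero radical. ∎

Map $\mathsf F$ to $\varepsilon_1F\varepsilon_1$ by $x\mapsto x_{11}$ and $y\mapsto y_{11}$. By Lemma 5.2, this sends $J$ into $I$. With $\tilde A,\tilde B$ from Lemma 4.2, define
$$\rho_{x_{11}}=\sigma'_{x_{11}}+\tilde A,\qquad\rho_{y_{11}}=\sigma'_{y_{11}}+\tilde B,\qquad\rho_\alpha=\sigma'_\alpha\ \text{ for all other arrows }\alpha .$$
The added terms lie in $\mathfrak mI+I\mathfrak m$, so $\rho$ generates the same closed ideal $I$. Moreover
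$$q(\rho)=[x_{11},\tilde A]+[y_{11},\tilde B]\in I^3 .$$
Thus Sections 2 and 3 apply to $(Q,\rho)$.

### 5.3. A test representation

**Lemma 5.3.** *There is a test representation $\pi$ modulo $\mathfrak c$ with the following property. If $\zeta\in\bigoplus e_iFe_i$ maps to a central unit of $\Lambda$, then*
$$\sum_{\alpha\in Q_1}\operatorname{tr}\big(\pi(\rho_\alpha\zeta)\,\delta\pi(\alpha)\big)\equiv z\eta\pmod{\mathfrak c\,\delta\mathfrak c}$$
*for some unit $z\in O$.*

*Proof.* Consider the constant family $e\Lambda^0\otimes_kO$ of $\Lambda^0$-modules. Its component at the vertex $n$ is $K\otimes_kO$. Choose monomials $1,\kappa_1,\dots,\kappa_r$ that form a basis of $K$, with $\kappa_1=x$ and $\kappa_2=y$. Decompose $K\otimes O=V_1\oplus V_2$, where
$$V_1=O\cdot(1\otimes1),\qquad V_2=\bigoplus_iO\cdot(\kappa_i\otimes1-1\otimes\kappa_i).$$

Use these bases at $n$ and constant bases elsewhere. An arrow $\alpha$ of $Q^0$ then acts on row vectors by a matrix
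$$\hat X_\alpha=gX^0_\alpha g^{-1},$$
where the $X^0_\alpha$ are constant matrices and $g$ is the matrix of the change of basis.

Modulo $\mathfrak c$, the summand $V_2$ is the kernel of the multiplication $K\otimes K\to K$, which is stable under $K\otimes1$. So for each loop $\alpha$ at $n$, the $(2,1)$ block of $\hat X_\alpha$ has entries in $\mathfrak c$. Replace these blocks by zero and leave everything else unchanged. Call the resulting matrices $X_\alpha$. Then $X_\alpha\equiv\hat X_\alpha$ modulo $\mathfrak c$.

The blocks of the $X_\alpha$ define a representation $\pi$ of $Q$ over $O$. At the closed point, all arrows ending at $\varepsilon_1$ act by zero, and the remaining paths act as paths of $Q^0$ do on $e\Lambda^0$. So the representation is nilpotent at the closed point, and $\pi$ extends continuously to $F$.

Put $R_\alpha=\sigma_\alpha(X)$. Since $\sigma_\alpha(\hat X)=0$, the matrix $R_\alpha$ has entries in $\mathfrak c$. So $\pi$ is a test representation. From
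$$x\otimes1=x\cdot(1\otimes1)+(x\otimes1-1\otimes x)$$
we see that $\pi(x_{11})=x$ on the rank one module $V_1$. Likewise $\pi(y_{11})=y$.

Let $Z=\pi(\zeta)$. It is block diagonal, and its block on $V_1$ is a unit $z\in O$. It commutes with every $X_\alpha$ modulo $\mathfrak c$. The form in the statement equals
$$z\eta+\sum_{\alpha\in Q^0_1}\operatorname{tr}(R_\alpha Z\,\delta X_\alpha).$$

Put $\Xi=\delta g\cdot g^{-1}$. Then $\delta X_\alpha\equiv[\Xi,X_\alpha]$ modulo matrices with entries in $\delta\mathfrak c+\mathfrak c\,\Omega^1$. So, modulo $\mathfrak c\,\delta\mathfrak c$,
$$\sum_\alpha\operatorname{tr}(R_\alpha Z\,\delta X_\alpha)\equiv\sum_\alpha\operatorname{tr}\big((X_\alpha R_\alpha Z-R_\alpha ZX_\alpha)\,\Xi\big)\equiv\operatorname{tr}\Big(\sum_\alpha[X_\alpha,R_\alpha]\,Z\,\Xi\Big).$$
The last expression is zero, because $\sigma$ is a hyperpotential. ∎

### 5.4. Proof of Theorem A

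Apply Section 3 to $(Q,\rho)$. Let $\mathcal C=\mathcal C(\Gamma^+)$, let $T=\Gamma^+$, and let $T'$ be the mutation defined there. By Proposition 2.3, $\mathcal C$ is Hom-finite, Krull–Schmidt, algebraic and 2-CY. Both $T$ and $T'$ are cluster-tilting.

The families $\rho$ and $\sigma'$ generate the same ideal. So $\operatorname{End}(T)$ is the Jacobian algebra of the hyperpotential $\sigma'$, extended by zero to $Q^+$. This proves (1).

The quiver $Q$ has $N$ vertices. By Proposition 3.1, $\operatorname{End}(T')$ is split basic with $N+1=4m+12$ simple modules.

Suppose that $\operatorname{End}(T')$ were the Jacobian algebra of a hyperpotential. By Lemma 5.2, the hypotheses of Proposition 3.1 hold. That proposition and Lemma 5.3 then give a unit $z\in O$ with
$$z\eta\in\Omega^1_{\rm cl}+\mathfrak c\,\delta\mathfrak c .$$
This contradicts Lemma 4.1(2), and proves (2). ∎
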